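# A short proof of the classification of multiplicity-free restrictions in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebeck, Seitz and Testerman classified the irreducible $SL(W)$-modules that are multiplicity-free for an irreducibly embedded $SL_m$. We give a new proof of their full theorem. Its main tool is an insertion lemma: multiplicities cannot decrease when entries are inserted into the two highest weights. Together with a few uniform arguments, this reduces the theorem to explicit coefficient calculations, which we tabulate.

## 1. The theorem

Let $K$ be algebraically closed of characteristic zero and let $E=K^m$, $m\ge2$. Write $E_\delta$ for the irreducible $SL_m$-module of highest weight $\delta$. We write weights in terms of the fundamental weights $\omega_i$, or as decreasing sequences modulo $(1^m)$. Thus $431$ means $(4,3,1,0,\dots)$.

Put $W=E_\delta$ and $N=\dim W$. For $k_1\le\dots\le k_s$, the symbol $\langle k_1\cdots k_s\rangle$ denotes the weight $\lambda_{k_1}+\dots+\lambda_{k_s}$ of $SL(W)$, and also its irreducible module. The $k_i$ are its *columns*. Exponents denote repetition, and $\bar k=N-k$.

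Call $\lambda$ *good* if its restriction to $SL_m$ is multiplicity-free (MF), and *bad* otherwise. Dualizing $\lambda$ or $\delta$ preserves goodness.

**Theorem** ([LST, Theorem 1]). *Let $\delta\ne0,\omega_1,\omega_{m-1}$ and $\lambda\ne0,\langle1\rangle,\langle\bar1\rangle$. Then $\lambda$ is good if and only if, up to duals, it is listed below.*

| $\delta$ | columns of $\lambda$ |
|---|---|
| $\omega_1+c\omega_i,\ c\omega_1+\omega_i,\ \omega_i+c\omega_{i+1},\ c\omega_i+\omega_{i+1}$ | $11,\ 2$ |
| $2\omega_1+2\omega_2,\ 2\omega_1+2\omega_{m-1},\ \omega_2+\omega_4,\ \omega_2+\omega_{m-2}$ | $2$ |
| $\omega_1+\omega_{m-1}$ | $3$; also $111$ if $m=3$ |
| $c\omega_i$ | $11,\ 2,\ 1\bar1$ |
| $2\omega_2$ | $3$ |
| $c\omega_1,\ \omega_c$ | $3\ (c\le6)$; $111\ (c\le5)$; $4\ (c\le4)$ |
| $3\omega_1$ | $12,\ 1^4,\ 5$ |
| $\omega_3$ | $12,\ 1^4,\ 1^5$ |
| $2\omega_1,\ \omega_2$ | $1^a$; $k$; $1k$ ($k\le7$ or $k\ge N-6$); $22,\ 222,\ 23,\ 2\bar2$; $1^a2,\ 1^a\bar1\ (a\le3)$ |
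| $2\omega_1,\ 3\omega_1,\ 7\omega_1$ ($m=2$) | $1^a2,\ 1^5,\ 3$, respectively |
| $\omega_2$ ($m=4$) | $i^a,\ i^aj,\ 123,\ 125$ |
| $\omega_2$ ($m=5$) | $1^a2,\ 1^a9,\ 2^4,\ 2^5,\ 122,\ 33,\ 44$ |
| $\omega_3$ | $k,\ 1\bar2\ (m=6)$; $5,\ 6\ (m=7)$; $5\ (m=8)$ |
| $\omega_7$ ($m=14$) | $3$ |

**Previous work.** The only proof I know is the 273-page memoir [LST]. It analyses parabolic levels inductively, uses Magma extensively, and takes the case $m=2$ from [LST1]. The sequel [LST2] uses the same method.

Bessenrodt, Bowman and Paget [BBP] classified MF plethysms in infinitely many variables by growing small "seeds" of multiplicity. I borrow that strategy. Their theorem covers neither fixed rank nor weights such as $\langle2\bar2\rangle$.

**What is new.** The statement is unchanged, and the proof is new.

- Lemma 1 makes seeds propagate from every fixed rank, for all $\lambda$. It replaces the inductive level analysis.
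- Lemmas 3 and 4 handle the middle exterior powers.
- Lemmas 5–7 replace the long tableau and domino arguments for the infinite families.

**Inputs.** No lemma of [LST] is used. We use classical invariant theory and character theory [GW, M], including the Littlewood–Richardson (LR) rule and Littlewood's restriction rules. Other formulas are stated where they are used. From [BBP] we take only ten individual plethysms of degree at most 18 (§6).

The proof still has a finite computational part, namely the roughly 190 seeds of §4 and the decompositions of §6. These were worked out by hand and have not been checked by machine.

## 2. Monotonicity

Write $(\alpha;\beta)$ for the weight $(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1)$. Let $B$ be the Borel subgroup of $SL_m$.

**Lemma 1 (insertion).** *Let $\delta^+$ be a dominant weight obtained by inserting one entry into $\delta$, and put $d=\dim E_{\delta^+}-N$. If $\lambda=\langle k_1\cdots k_s\rangle$ is bad for $\delta$, then for each $0\le t\le s$ the weight*
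$$\lambda^+=\langle k_1,\dots,k_t,\ k_{t+1}+d,\dots,k_s+d\rangle$$
*is bad for $\delta^+$.*

*Proof.* Work with general linear groups and twist by determinants. We may then assume that $\delta^+$ and $\lambda^+$ arise from $\delta$ and $\lambda$ by inserting zeros.

For a vector space $U$, let $c_U\in U\otimes U^*$ be the identity. By Weyl's construction, $U_{(\alpha;\beta)}$ is the quotient of $S^\alpha U\otimes S^\beta U^*$ by the images of the tensors having $c_U$ in some pair of positions. Hence any surjections $U'\to U$ and $U'^*\to U^*$ that carry $c_{U'}$ into $Kc_U$ induce a surjection $U'_{(\alpha;\beta)}\to U_{(\alpha;\beta)}$.

Apply this first to $E^+=E\oplus K$ and the coordinate projections. We obtain $GL_m$-equivariant surjections $W^+\to W$ and $(W^+)^*\to W^*$. By Schur's lemma they carry $c_{W^+}$ into $Kc_W$. A second application gives a surjection $V^+\to V$ between the modules of highest weights $\lambda^+$ and $\lambda$.

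By construction, $V^+$ and $V$ are equivariant quotients of $T(E^+)$ and $T(E)$, where $T(U)=U^{\otimes p}\otimes U^{*\otimes q}$ for suitable $p,q$. The surjection is induced by the coordinate projection.

Fix $\nu=(\sigma;\tau)$, and order the basis of $E^+$ so that the new vector lies between the positions of $\sigma$ and $\tau$. Let $v_\sigma\otimes v_\tau^*$ be a highest weight tensor of type $(|\sigma|,|\tau|)$. Every contraction kills it. By the first fundamental theorem, the highest weight vectors of weight $\nu$ in $T(E)$ are therefore spanned by the permutations of
$$v_\sigma\otimes v_\tau^*\otimes c_E^{\otimes(p-|\sigma|)}.$$
Replacing $c_E$ by $c_{E^+}$ lifts each of these to a highest weight vector of $T(E^+)$. By complete reducibility, every highest weight vector of weight $(\sigma;\tau)$ in $V$ lifts to one in $V^+$. So its multiplicity does not decrease. ∎

Parts (a) and (b) of the next lemma are standard; compare [Br, BPW].

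**Lemma 2 (growth).**

(a) *If $\lambda$ is bad, so is $\lambda+\mu$ for every dominant $\mu$.*

(b) *The multiplicity of $\nu$ in $S^\alpha E_\delta$ is at most that of $\nu+|\alpha|\epsilon$ in $S^\alpha E_{\delta+\epsilon}$, for every dominant $\epsilon$.*

(c) *The multiplicity of $\nu$ in $S^2E_\delta$ is at most that of $\nu+\omega_{i-1}+\omega_{i+1}$ in $\Lambda^2E_{\delta+\omega_i}$.*

*Proof.* The sum of all irreducible modules of a special linear group is a domain under the Cartan product. For (a), multiply by a $B$-eigenvector in the module $\mu$. For (b), multiplication by the highest weight vector of $E_\epsilon$ embeds $E_\delta$ in $E_{\delta+\epsilon}$ as a $B$-module, up to a character; apply $S^\alpha$. For (c), work in the tensor square of the domain and multiply by the highest weight vector of $\Lambda^2(\Lambda^iE)$. ∎

**Lemma 3.** *Grade $W$ by a dominant cocharacter with Levi subgroup $L$. Let $M$ be a graded piece, and let the higher pieces have total dimension $n$. If $\Lambda^jM$ is not MF for $L$, then $\langle n+j\rangle$ is bad.*

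*Proof.* Up to a character of $L$, the top graded piece of $\Lambda^{n+j}W$ is $\Lambda^jM$. Its highest weight vectors for $L$ are highest weight vectors for $SL_m$. ∎

**Lemma 4.** *Let $\mu$ be dominant with $\dim W_\mu\ge2$, and let $W_{>\mu}$ be the sum of the weight spaces strictly above $\mu$. Then $\langle k\rangle$ is bad for $\dim W_{>\mu}<k\le N/2$.*

*Proof.* It suffices to find two $B$-stable $k$-dimensional subspaces with the same character, since their Plücker vectors are independent highest weight vectors of equal weight.

Descend from $\mu=\mu_0$ to the lowest weight $\mu_s$ of $E_\mu$ through weights of $E_\mu$, subtracting one simple root at each step. Every $\mu_t$ has multiplicity at least 2 in $W$. Put $a_t=\dim W_{>\mu_t}$ and $b_t=\dim W_{\not<\mu_t}$. Then $a_{t+1}\le b_t$ and $b_s=N-a_0$. So for some $t$, either $a_t<k<b_t$ or $k=b_t=a_{t+1}$.

In the first case, $W_{\mu_t}$ is a direct summand of the $B$-module $W_{\not<\mu_t}/W_{>\mu_t}$. Vary a proper nonzero subspace of it, and fix a $B$-submodule of suitable dimension in the complement.

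In the second case, $W_{\not<\mu_t}=W_{>\mu_{t+1}}$. Adjoin any line of $W_{\mu_{t+1}}$, and replace $W_{\mu_t}$ by a hyperplane containing the image of that line under the simple raising operator. ∎

We also use **conjugation**: the coefficient of $s_\nu$ in $s_\alpha[s_\delta]$ equals that of $s_{\nu'}$ in $s_\alpha[s_{\delta'}]$ if $|\delta|$ is even, and in $s_{\alpha'}[s_{\delta'}]$ if $|\delta|$ is odd [M, I.8].

## 3. The infinite families

For $W=S^2E$ put $r=h=m$. For $W=\Lambda^2E$ put $r=m-1$ and $h=\lfloor m/2\rfloor$. In both cases $N=r(r+1)/2$. By Littlewood's identities [M, I.5], all $S^aW$ and $\Lambda^kW$ are MF:

- The highest weights of $S^aW$ are $2\pi$, respectively $\pi\cup\pi$, for $\pi\vdash a$ with at most $h$ rows.
- Those of $\Lambda^kW$ have Frobenius symbol $(\sigma\mid\sigma-1)$, respectively $(\sigma-1\mid\sigma)$, for strict $\sigma\vdash k$ with parts at most $r$.

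**Lemma 5.** *Let $W=S^2E$ or $\Lambda^2E$.*

(a) *$\langle1k\rangle$ is bad exactly when $8\le k\le N-7$.*

(b) *$\langle1^a2\rangle$ and $\langle1^a\bar1\rangle$ are bad exactly when $a\ge4$ and $h\ge3$.*

*Proof.* (a) We have $\langle1k\rangle=W\otimes\Lambda^kW-\Lambda^{k+1}W$. The highest weights $\mu$ of $\Lambda W$ are the partitions whose multiset of contents is symmetric under $x\mapsto1-x$, respectively $x\mapsto-1-x$.

Let $\nu$ arise from $\mu$ by Pieri's rule. If $\nu$ is not symmetric, its asymmetry determines the two added contents, and hence $\mu$. If $\nu$ is symmetric, it corresponds to some $\sigma\vdash k+1$. Its multiplicity is then one less than the number of parts of $\sigma$ that can be lowered by 1 keeping $\sigma$ strict.

Three such parts are at least $5,3,1$, and they force two missing parts of sizes at least $4,2$. So they require $9\le|\sigma|\le N-6$. All these sizes occur. For $r\le6$ use $531$, $631$, $641$, $642$, $6421$, $6431$, $6531$. For $r\ge7$ use the examples for $r-1$, with or without a new part $r$.

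(b) The two modules are $S^{a+1}W\otimes W-S^{a+2}W$ and $S^aW\otimes W^*-S^{a-1}W$. Let $\nu$ arise by Pieri's rule from a constituent $\mu$. If $\nu$ does not occur in the subtracted term, then $\mu$ is determined by the parities of the rows of $\nu$, respectively by the differences $\nu_{2i-1}-\nu_{2i}$ and the unpaired row. Otherwise $\nu$ corresponds to a partition $\pi$, and its multiplicity is one less than the number of removable, respectively addable, boxes of $\pi$ within $h$ rows. Three such boxes are possible exactly when $h\ge3$ and $a\ge4$. ∎

**Lemma 6.** *For $W=\Lambda^2K^4$, every $a\lambda_i+\lambda_j$ is good.*

*Proof.* We use the standard open-orbit argument [VK]. The group acts as $SO_6$. By duality assume $i\le3$. The dual module is the space of sections of a homogeneous bundle on $\mathrm{Gr}_i(W)$. Its fibre at $x$ is an exterior power of $x^*$ or $(W/x)^*$, tensored with a line.

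Take a hyperbolic basis $e_t,f_t$ and $x=\mathrm{span}(e_t+f_t:t\le i)$. The Borel subalgebra is spanned by the $e_s\wedge e_t$ and $e_s\wedge f_t$ with $s\le t$. It projects onto $x\wedge x^\perp$, so $Bx$ is open. A $B$-eigensection is therefore determined by its value at $x$.

The stabilizer $B_x$ contains $\{\pm1\}^i\times B(SO_{6-2i})$. Under $\{\pm1\}^i\times SO_{6-2i}$, the space $x$ is the sum of the $i$ coordinate sign characters, and $W/x\cong x\oplus K^{6-2i}$. Each exterior power of either space is MF. So each $B_x$-eigenspace in the fibre has dimension at most one. ∎

A weight with exactly three distinct entries can be written
$$\delta=((a+b)^p,b^q,0^r),\qquad a,b,p,q,r\ge1.\tag{1}$$
Among such weights, the first row of the theorem is the condition $\min(a,b)=\min(p,q,r)=1$.

**Lemma 7.** *Under this condition, $S^2W$ and $\Lambda^2W$ are MF.*

*Proof.* By duality and conjugation it suffices to treat hooks and $\delta=(b+1,b^{i-1})$, in arbitrarily many variables. The multiplicities of $\nu$ in the two squares are $(c^\nu_{\delta\delta}\pm z)/2$, where $z=\langle p_2[s_\delta],s_\nu\rangle$. By Littlewood's formula, $z$ is zero or $\pm c^\delta_{\tau\beta}$, where $(\tau,\beta)$ is the 2-quotient of $\nu$. It is thus enough to show that always $c^\delta_{\tau\beta}\le1$ and $c^\nu_{\delta\delta}\le2$.

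*Let $\delta$ be a hook.* For $\tau\ne\emptyset$, the shape $\delta/\tau$ is a row together with a column, which gives the first bound. An LR tableau with hook content is determined by the positions of its 1's. These are forced except at the top right box of each component other than the first. The shape $\nu/\delta$ has at most three components and the number of 1's is fixed. So there are at most two tableaux.

*Let $\delta=(b+1,b^{i-1})$.* For $GL_i$ this is the natural module tensored with $\det^b$. So $c^\delta_{\tau\beta}$ is 1 if $\tau=\gamma+e_s$ for some $s$, and 0 otherwise, where $\gamma=(b-\beta_i,\dots,b-\beta_1)$.

Consider an LR tableau of shape $\nu/\delta$ and content $\delta$. In its first $i$ rows, every entry beyond column $b+1$ equals its row number. Column $b+1$ reads $1,2,\dots$ with at most one value skipped. These rows are thus determined by their content $\tau^0-e_t$, where $\tau^0=(\nu_j-b)_{j\le i}$. The remaining rows have a straight shape $\beta$ and can be filled in $c^\delta_{\tau^0-e_t,\beta}$ ways. The equation $e_s+e_t=\tau^0-\gamma$ allows at most two values of $t$. ∎

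## 4. The seeds

Each entry below gives the columns of a bad $\lambda$ and identifies a repeated highest weight $\nu$. Write $\Lambda^k$ and $S^k$ for powers of $W$. Most entries carry one of three certificates.

**Counts $(x-y)$.** By the LR rule, $\nu$ occurs at least $x$ times in the positive terms, and $y$ times in the negative terms, of the first applicable identity:
$$\begin{aligned}
\langle jk\rangle&=\Lambda^j\Lambda^k-\Lambda^{j-1}\Lambda^{k+1},\\
\langle11k\rangle&=S^2\Lambda^k+\Lambda^{k+2}-W\Lambda^{k+1},\\
\langle1k\bar1\rangle&=WW^*\Lambda^k-W\Lambda^{k-1}-W^*\Lambda^{k+1},\\
\langle1^a2^b\rangle&=S^{a+b}S^b-S^{a+b+1}S^{b-1},\\
\langle\mu\,k\rangle&=\langle\mu\rangle\Lambda^k-(\text{the other Pieri terms}).
\end{aligned}\tag{2}$$
For example, take $W=\Lambda^2K^5$, $\lambda=\langle24\rangle$ and $\nu=43221$. Here $\Lambda^2=211$, $\Lambda^4=41111+3221$ and $\Lambda^5=42211+3322$. The shape $\nu/41111$ is $211$, and $\nu/3221$ is four separate boxes, so $x=1+3$. Both constituents of $\Lambda^5$ contribute, so $y=2$.

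**Equations.** The Cartan ring of $SL(W)$ is factorial, and nonzero elements of each $\Lambda^k$ are prime. An equation of weights denotes two products of highest weight vectors in the module $\lambda$; the factors are found from (2). In each case a prime on one side divides no factor on the other, because the quotient would have a highest weight that does not occur. So the products are independent.

In particular, for $j\ne k$, the weight $\langle jk\rangle$ is bad if $\Lambda^j$ and $\Lambda^k$ have a *common difference* of two highest weights.

**(L) and (L′).** Put $F=K^{m-1}$. By Weyl's formula, the multiplicity of $\nu$ in $V$ is the coefficient of $F_{(\nu_1,\dots,\nu_{m-1})}x_m^{\nu_m}$ in $V\cdot\sum_s(-x_m)^s\Lambda^sF^*$. This is (L), and (L′) is the same computation with the first coordinate. Only the first few levels are needed.

For example, for $\Lambda^6(S^3K^4)$ the coefficient of $x_4$ is $\Lambda^5(S^3F)\,S^2F-\Lambda^6(S^3F)\,F^*$. The weight $863$ arises from $861,843,762,663$ in the first term and from $963,864$ in the second. So $8631$ occurs twice.

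**Two auxiliary decompositions.** For $W=S^3K^3$, (L) gives
$$\begin{aligned}
\Lambda^2&=51+33,&\Lambda^4&=831+741+66+642+633,\\
\Lambda^3&=711+63+531+333,&\Lambda^5&=942+861+843+762+744+663.
\end{aligned}\tag{3}$$
For $W=\Lambda^3E$ with $6\le m\le8$ and $k\le11$,
$$\Lambda^k=\sum_{|I|+2t+3u=k}(-1)^u\,E_I\otimes S^t(\Lambda^6E)\otimes S^u(E\otimes\Lambda^8E).\tag{4}$$
Here $I$ runs over the families of pairwise intersecting 3-subsets of $\{1,\dots,m\}$ that are closed under lowering an element. The highest weight of $E_I$ is the sum of their indicator vectors.

Formula (4) is Kostant's form [K] of the Weyl denominator identity, applied to the nilradical $\Lambda^3E\oplus\Lambda^6E\oplus(E\otimes\Lambda^8E)$ in the exceptional Lie algebra of rank $m$. An inversion set containing a root of degree at least 2 contains at least ten other roots, so it does not contribute when $k\le11$.

### A. Symmetric and exterior squares of $E$

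**$S^2K^3$.**
- 33: 642 (4−2); 113: 631 (3−1); 114: 633 (2−0); 122: 622 (4−2); 125: 31 (5−3); 135: 411 (4−2).
- 123: 2+631 = 411+42; 124: 2+651 = 431+42; 134: 2+752 = 411+541; 144: 2+763 = 431+532.
- 223: 33+521 = 411+44; 224: 431+521 = 31+642; 234: 31+752 = 411+651; 2222: 31+31+422 = 521+521.

**$S^2K^4$.**
- 24: 6321 (3−1); 25: 7421 (3−1); 26: 7531 (2−0); 27: 7542 (3−1).
- 34: 7421 (6−3); 35: 7531 (5−2); 36: 7542 (7−3).
- 44: 7531 (7−5); 45: 7542 (10−7); 46: 8741 (3−1); 55: 6644 (4−2).
- 115: 7511 (2−0); 116: 6532 (3−1); 159: 5311 (7−3).

**$S^2K^5$.**
- 28: 85421 (4−1); 59: (10,8,6,3,1) (5−1); 69: (11,8,6,4,1) (3−1); 78: 64211+55420 = 54410+65221.

**$\Lambda^2K^4$.** Use Littlewood's restriction rule for $SO_6$, and tensoring with the minuscule module $W$.
- 124, 135, 1123, 1125, 1255: 321.
- 134: 422; 234, 1233: 532; 1223, 1225: 431.
- $iijj$ with $i\ne j$: 22+0 = 0+22.

**$\Lambda^2K^5$.**
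- 24: 43221 (4−2); 25: 53321 (3−1); 26: 54322 (3−1); 27: 54432 (3−1).
- 34: 53321 (5−3); 35: 54322 (5−3); 36: 54432 (5−3); 37: 65432 (4−1).
- 45: 54432 (7−5); 46: 65432 (7−4); 55: 64442 (6−4).
- 113: 33211 (3−1); 114: 43221 (4−2); 115: 44321 (3−1); 116: 54322 (3−1); 117: 54432 (3−1); 118: 55442 (2−0).
- 129: 211 (5−3); 149: 3221 (8−4); 159: 42211 (6−3); 228: 76542 (2−0); 229: 2211 (3−1).
- 123: 211+22211 = 222+21111; 133: 11+43311 = 222+32111.
- 223: 211+33211 = 222+32111; 233: 211+43221 = 3111+33211.
- 339: 111+53211 = 222+31; 144: 41111+3331 = 3221+42211; 449: 41111+3332 = 3221+3111.
- 1222: 2211+32111 = 21111+3311; $2^6$: 43221+44211 = 211+3311+33222.
- 333: 64422; 444: 95442 (both L′).

**$\Lambda^2K^6$.**
- 28: 743321 (2−0); 33: 332211 (4−2); 44: 533221 (9−7); 49: 855431 (4−1).
- 59: 875431 (2−0); 66: 765321 (8−6); 69: 965541 (3−1); 77: 875431 (7−5).
- 78: 532211+44332 = 43331+542221; 122: 331111 (4−2); 2222: 443311 (12−10).

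### B. Higher symmetric powers

**$m=2$.** The modules $S^6S^3$, $S^4S^4$ and $S^3S^6$ contain $(12,6)$, $(12,4)$ and $(12,6)$ twice, respectively. For $S^4K^2$, 12: 84 (2−0).

**$S^3K^3$.**
- 13, 14, 15, 16, 17: 63 (3−1, 3−0, 5−1, 5−1, 2−0); 18: 42 (2−0).
- 24: (12,5,1) (2−0); 27: 93 (3−0); 33: (12,4,2) (6−3); 44: (14,8,2) (6−3).
- 23, 25, 26: common difference $(2,-2,0)$.
- $jk$ with $3\le j<k\le7$: common difference $(1,0,-1)$.
- 55: 942+744 = 843+843; $1^5$: 942 (L).

**$S^4K^3$.**
- $4\bar1$: $(11,3,-2)$ (2−0); $4\bar2$: common difference $(0,2,-2)$.
- $3\bar3,\ 3\bar4,\ 4\bar4$: common difference $(1,0,-1)$.

**Single columns, all by (L).**
- $S^4K^3$. 5: (12,6,2); 6: (13,8,3); 7: (15,9,4).
- $S^5K^3$. 4: (13,6,1).
- $S^7K^3$. 3: (13,7,1).
- $S^3K^4$. 6: 8631; 7: 9741; 8: (11,7,5,1); 9: (12,8,5,2); 10: (11,10,7,2).
- $S^4K^4$. 15: (24,20,14,2); 16: (23,21,18,2); 17: (25,23,17,3).

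### C. Higher exterior powers

**$\Lambda^3K^6$.**
- 13: 332211 (3−1); 14: 442221 (3−1); 22: 332211 (5−3); 23: 433221 (5−2); 33: 433332 (5−3).
- 112: 322221 (3−1); $11\bar1$: 32211 (2−0); $1^6$: 111+111+222222 = 222111+222111.

**$\Lambda^3K^7$.**
- $2\bar1$: 222211 (2−0).
- Single columns 7: 5533221; 8: 6543321; 9: 7644321; 10: 8654421. Each occurs in (4) for both $t=1$ and $t=2$.

**$\Lambda^3K^8$.** 6: 44222211, with count 3−1 in (4).

**$\Lambda^4K^8$.** 5: 44332211; 6: 55433211, with counts 4−2 and 8−5 by (L′) and (4).

**By conjugation,** applying (L) in at most three variables:
- $\Lambda^3K^9$. 5: $(9,4,2)'$.
- $\Lambda^4K^8$. 12: $(8,4)'$; 1111: $(8,6,2)'$.
- $\Lambda^5K^{10}$. 4: $(10,8,2)'$.
- $\Lambda^6K^{12}$. 111: $(12,6)'$.
- $\Lambda^7K^{15}$. 3: $(15,6)'$.

### D. Other weights

Here $\delta$ is written with all $m$ entries.

**$\delta=2200$,** the traceless symmetric square for $SO_6$.
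- 4: 6532; 5: 8642; 6: (10,7,5,2); 7: (12,7,6,3); 8: (13,8,7,4) (all L′).
- 12, $1\bar2$: 431 (3−1, 3−0); 13, $1\bar3$, 22: 642 (4−1, 4−0, 7−4).
- $23,\ 2\bar2,\ 2\bar3$: 431+211 = 211+431.
- 111: 4422 (L′); $11\bar1$: 22 (4−1).

**$\delta=3300$.** 3: 7533 (L′), and hence its dual 6642. By conjugation, $\langle3\rangle$ is bad for $\delta=222000$.

**Adjoint modules,** using Cauchy's formulas for $E\otimes E^*$.
- $\delta=210$. 12, 13, 15, 22, 23, 25, 33, 35, 1111: 42.
- $\delta=2110$. 5, 6, 111: 211.

**Cubes,** by (L).
- $\delta=310$. 3, 111: 741.
- $\delta=2100$. 3: 4311; 111: 4221.

**Squares.** By (L), $S^2E_{420}$ contains 642 twice, and both squares of $E_{3210}$ contain 5421 twice. Lemma 2(b,c) and conjugation turn the first of these into the following, listed as $\delta:\nu$.
- For $S^2$. 221100: 332211.
- For $\Lambda^2$. 520: 752; 331100: 543211; 42200: 64321; 44200: 65432; 22111000: $(842)'$; 22211000: $(853)'$.

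## 5. Every unlisted weight is bad

By Lemma 2(a), it suffices to treat minimal unlisted weights. We use duality without comment.

### 5.1. The case $m=2$

We count weights, as in [LST1]. Let $\lambda$ have $s$ nonzero coefficients, of which $u$ are at least 2. Let $e$ edges of the Dynkin diagram meet its support. The top three weight spaces for $SL_2$ have dimensions $1$, $s$ and $\binom s2+u+e$. Goodness therefore forces $s\le2$ and $u+e\le2$.

This leaves $\langle k\rangle$, $\langle1^a\rangle$, $\langle12\rangle$, $\langle1\bar1\rangle$, and also $\langle1^a2\rangle$ when $N=3$. The seeds, Lemma 2 and the isomorphism $\Lambda^kS^c\cong S^kS^{c+1-k}$ exclude the unlisted ones. From now on $m\ge3$.

### 5.2. The cases $W=S^2E$ and $\Lambda^2E$

For $\Lambda^2K^4$, every minimal unlisted weight is a seed. Set that case aside, and take $r$ as in Lemma 5.

**Two columns.** Lemma 5 handles $\langle1k\rangle$. For $2\le j\le k\le N-2$, attach to $\langle jk\rangle$ its gaps $g=(j,k-j,N-k)$. Apart from the exceptions for $\Lambda^2K^5$, the unlisted gaps form the set
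$$\mathcal B=\{g:\ g\ge(3,0,3),\ \ g\ge(2,2,3)\ \text{ or }\ g\ge(3,2,2)\}.$$
Passing from $r-1$ to $r$, Lemma 1 adds $r$ to any one gap. If $g\in\mathcal B$ and no gap can be lowered by $r$ within $\mathcal B$, then $N\le\max(2r+5,3r+1)$, so $r\le5$.

For $r\le5$, the unlisted pairs not obtained by insertion are the two-column seeds of §4A. They include all members of $\mathcal B$ for $\Lambda^2K^6$ that reduce only to the exceptions for $\Lambda^2K^5$.

**More columns.** The remaining minimal weights outside the general row for $2\omega_1,\omega_2$ are
$$\begin{gathered}
11k\ (3\le k\le N-2),\qquad 1k\bar1\ (2\le k\le N-2),\\
122,\ 123,\ 12\bar2,\ 1\bar3\bar2,\ 1\bar2\bar2,\ 223,\ 22\bar2,\ 11\bar1\bar1,\ 2^4,\ 1^42,\ 1^4\bar1,
\end{gathered}$$
together with $234$ when $N=6$. Lemma 5 handles $1^42$ and $1^4\bar1$. For $r\ge5$, each weight in the first line arises by insertion from one of the same form.

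For $S^2K^3$, the weight $11\bar1\bar1$ comes from $m=2$ and the others are seeds. For $S^2K^4$, only $115,116,159$ do not follow by insertion, and they are seeds.

For $\Lambda^2K^5$, the extra good weights create the extra minimal weights
$$133,\ 233,\ 333,\ 339,\ 144,\ 444,\ 449,\ 1122,\ 1222,\ 2^6.$$
Insertion from $\Lambda^2K^4$ gives $128,178,139,1122,1199$. All other minimal unlisted weights are seeds. Finally, $122$ and $2^4$ are seeds for $\Lambda^2K^6$. Insertion now gives all higher ranks.

### 5.3. Single columns for the other modules

We may assume $k\le N/2$.

**Let $W=S^cE$, $c\ge3$.** The seeds and Lemmas 1 and 2 exclude the unlisted $k\le5$. We show by induction that all $6\le k\le N-6$ are bad when $(c,m)\ne(3,3)$.

Bad columns are inherited from $(c-1,m)$ and from $(c,m-1)$, whose dimensions add up to $N$. The cases $(4,3)$ and $(3,4)$ are seeds. The case $(5,3)$ inherits $5\le k\le10$ from $(4,3)$. The case $(4,4)$ inherits $6\le k\le14$, and $15,16,17$ are seeds. In the other cases with $m\le4$, the range inherited from $c-1$ reaches $N/2$.

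For $m\ge5$, the larger predecessor gives $6\le k\le\lceil N/2\rceil-6$. Apply Lemma 3 to the cocharacter $(1,0,\dots,0,-1)$. Its middle piece is
$$M=\bigoplus_{a\ge0}S^{c-2a}K^{m-2},\qquad n=(N-\dim M)/2.$$
Unless $(c,m)=(3,5)$, we have $\dim M\ge22$. Induction on the first summand shows that $\Lambda^jM$ is not MF for $6\le j\le\dim M-6$. This covers $|k-N/2|\le5$.

For $(3,5)$ we have $n=11$, and we need $j=4,5,6$. By (3), $\Lambda^{j-1}(S^3K^3)$ has two constituents differing by a root. So the summand $\Lambda^{j-1}(S^3K^3)\otimes K^3$ of $\Lambda^jM$ is not MF.

**Let $W=\Lambda^cE$, $3\le c\le m/2$.** The seeds and insertion exclude the unlisted $k\le6$. We show that all $7\le k\le N-7$ are bad when $m\ge7$.

- *The case $(3,7)$.* The values $7\le k\le10$ are seeds. For $11\le k\le17$, apply Lemma 3 with $M=K^2\otimes\Lambda^2K^5$ and $n=5$. By Cauchy's formula, $\Lambda^jM$ contains an irreducible $GL_2$-module tensored with $\langle st\rangle$ whenever $s+t=j$. For each $6\le j\le12$, one of these is bad by §5.2.
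- *The case $(3,8)$.* It inherits $7\le k\le28=N/2$.
- *The case $(4,8)$.* It inherits $7\le k\le28$. The middle piece is $M=(\Lambda^2K^6)^*\oplus\Lambda^2K^6$, with $n=20$. For $9\le j\le15$, the module $\Lambda^jM$ contains the bad module $\langle j-3,\bar3\rangle$.
- *The case $m\ge9$.* Insertion from $(c,m-1)$ gives $7\le k\le\lceil N/2\rceil-7$. The middle piece contains $\Lambda^cK^{m-2}$, of dimension at least 35. Induction and Lemma 3 cover the rest, as above.

**Let $\delta=c\omega_i$, with $c\ge2$ and $2\le i\le m-2$.** The seeds for $2200$ give $4\le k\le8$. Lemma 4 with $\mu=\delta-\alpha_{i-1}-2\alpha_i-\alpha_{i+1}$ gives $k\ge9$. The seeds for $3300$ and $222000$ give $k=3$, except for $2\omega_2$ and its dual.

**Let $\delta$ have at least two nonzero coefficients.** Take consecutive nodes $i<j$ of its support and put $p=j-i+2$. Lemma 4 with $\mu=\delta-\alpha_i-\dots-\alpha_j$ gives all $k>\binom p2$.

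By Lemmas 1 and 2, the range $4\le k\le\binom p2$ reduces to the adjoint module of $SL_p$. There it is empty for $p=3$. For $p=4$ it follows from $p=3$ and the seeds. For $p\ge5$ it follows by insertion, since $\binom p2\le(p-1)^2-5$.

Unless $W$ is adjoint, $\delta$ or its dual arises from $310$ or $2100$ by growth and insertion. So $k=3$ is bad too.

### 5.4. Several columns

By §5.3, each column is now $k$ or $\bar k$ with $k\le6$, except for $\Lambda^3K^6$. Call a weight *mixed* if it has columns of both kinds.

**Let $W=S^cE$, $c\ge3$.** The weights $112$, $11\bar1$, $22$ and $2\bar2$ are bad by insertion from $m=2$. For $c=3$, all other unlisted pairs, and $1^5$, come from the seeds for $S^3K^3$.

For $c\ge4$, growth from $c=3$ excludes all unmixed pairs except $11$ and $12$. Insertion from $m=2$ excludes $12$ and the unlisted $1^a$. It also excludes every $j\bar k\ne1\bar1$ with $j+k\le c+1$. Only the five mixed seeds for $S^4K^3$ remain.

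**Let $W=\Lambda^cE$, $3\le c\le m/2$.** First take $\Lambda^3K^6$, which is symplectic. Its exterior powers are MF by (4); see also [H]. For $3\le k\le17$, the module $\Lambda^k$ contains $\Lambda^3$ or $\Lambda^4$. By the seeds 13 and 14, $W\otimes\Lambda^k$ then has a constituent of multiplicity at least three. So $\langle1k\rangle$ is bad.

For $j,k\in\{2,3\}$, Littlewood's rule shows that $\langle jk\rangle$ is MF for $Sp_{20}$, and that its constituents are the Cartan products of those of $\Lambda^j$ and $\Lambda^k$. For any $j,k$, all such Cartan products occur in $\langle jk\rangle$. Hence for $2\le j\le k\le18$, the module $\langle jk\rangle$ contains $\langle22\rangle$, $\langle23\rangle$ or $\langle33\rangle$, and is bad.

By insertion, the only pairs left for any $(c,m)$ are $11$, $12$, $1\bar1$ and $1\bar2$. The triples $11\bar2$ and $12\bar1$ are bad by insertion from $\Lambda^2K^5$. The seeds of §4C exclude $112$, $11\bar1$, and the unlisted cases of $12$, $1\bar2$ and $1^a$.

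**Let $\delta=c\omega_i$, with $c\ge2$ and $2\le i\le m-2$.** For $c=2$, the pairs $33$ and $3\bar3$ come from $S^2K^3$. The other minimal unlisted weights come from the seeds for $2200$. For $c\ge3$, the unmixed ones follow by growth, and the mixed ones by insertion from $S^cK^3$.

**Let $\delta$ have at least two nonzero coefficients.** The pairs $12$ and $22$, and the unlisted $1^a$ with $a\ge3$, come from §4D. So do the pairs involving $3$ or $\bar3$, which arise only for the adjoint module.

The adjoint module occurs in $W\otimes W^*$ once for each nonzero coefficient of $\delta$, so $1\bar1$ is bad. Next, $\Lambda^2W$ has at least three constituents. This holds for $210$, and the proofs of Lemmas 1 and 2(b) preserve it. By (2), $W$ occurs at least twice in $\langle2\bar1\rangle$, and the trivial module occurs at least twice in $\langle2\bar2\rangle$.

### 5.5. The weights $\langle11\rangle$ and $\langle2\rangle$

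If $\delta$ has at least four distinct entries, both are bad by the seed $3210$. Otherwise write $\delta$ as in (1). Lemmas 1 and 2 show that badness is monotone in all five parameters.

The seeds $420$ and $221100$ show that $S^2W$ can be MF only under the condition of Lemma 7. Outside that condition, the six seeds for $\Lambda^2$ leave two possibilities:

- $a=b=2$, and two of $p,q,r$ equal 1;
- $a=b=1$, and two of $p,q,r$ equal 2.

These form the second row of the theorem. This completes the proof of necessity.

## 6. Every listed weight is good

A tensor product of two irreducibles with rectangular highest weights is MF [S]. This gives the row $c\omega_i$. Section 3 covers the other families in which $\lambda$ or the nonzero part of $\delta$ is unbounded. It remains to treat individual weights.

**Plethysms in arbitrary rank.** The following ten symmetric functions are MF [BBP, Theorem 1.1(iii),(iv)]; each is a single finite calculation:
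$$\begin{gathered}
s_{221}[h_2],\quad s_{33}[h_2],\quad s_{21}[h_3],\quad e_2[s_{42}],\quad e_3[s_{22}],\\
e_3[h_6],\quad h_3[h_5],\quad e_4[h_4],\quad h_4[h_3],\quad e_5[h_3].
\end{gathered}$$
Lemma 2 and conjugation give all remaining entries of arbitrary rank, except the mixed tensors treated next.

**Mixed tensors.** By Lemma 1 we may take $m$ large. Koike's formula [Ko] then reads $S^\alpha E\otimes S^\beta E^*=\sum_\zeta(\alpha/\zeta;\beta/\zeta)$, where the notation is extended bilinearly. With Cauchy's formula it gives
$$\begin{aligned}
\langle2\bar2\rangle\text{ for }S^2E&=(31;31)+(3{+}21;3{+}21)+(2{+}11;2{+}11)+(1;1),\\
\Lambda^3(1;1)&=(3;111)+(21;21)+(111;3)+(2{+}11;2{+}11)+(1;1)+(0;0),\\
\Lambda^2(2;2)&=(4{+}22;31)+(31;4{+}22)+(3{+}21;3{+}21)\\
&\qquad+(2;2)+(2;11)+(11;2)+(1;1).
\end{aligned}$$
All three are MF. Conjugating every partition in the first and third gives $\langle2\bar2\rangle$ for $\Lambda^2E$, and $\Lambda^2(11;11)$.

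**Small ranks.**

- For $m=2$: $S^5S^3\cong\Lambda^3S^7$ has highest weights $15,11,9,7,5,3$.
- For $m=3$: $S^3E_{21}=63+42+33+3+21+0$.
- For $\Lambda^2K^4$: in $O_6$ notation, $\langle125\rangle=[31]+[22]+[211]+[2]+[11]$ and $\langle123\rangle=[321]+\langle125\rangle$. These stay MF for $SO_6$.
- For $\Lambda^3K^6$: $\langle1\bar2\rangle=W\otimes E_{2211}$ is MF by Pieri's rule.
- For $\Lambda^3K^m$: formula (4) shows that $\Lambda^k$ is MF for $m=6$, that $\Lambda^6$ has 20 distinct constituents for $m=7$, and that $\Lambda^5$ has 17 distinct constituents for $m=8$, each occurring once. Lemma 1 then gives $\Lambda^5$ for $m=7$.

For $\Lambda^3(\Lambda^7K^{14})$, conjugation leads to the constituents $\nu$ of $h_3[h_7]$ with $\nu_1\le14$. Put $d=1+\min(\nu_1-\nu_2,\nu_2-\nu_3)$. By Thrall's formula [T], the multiplicity is $\lceil d/6\rceil$ if $d\equiv4\pmod6$, or if $d$ is odd and $\nu_2$ is even. Otherwise it is $\lfloor d/6\rfloor$. Only $(14,7)$ and $(13,7,1)$ have $d\ge7$, and each occurs once.

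**The remaining weights for $\Lambda^2K^5$.** The decompositions printed in [LST] suggested the following lists. Each weight occurs by (2) and the LR rule. The dimensions add up to that of the module, so each list is complete and has no repetition.

- $\langle122\rangle$, of dimension 4950: 532, 4411, 4321, 43111, 42211, 3322, 33211, 32221.
- $\langle33\rangle$, of dimension 4950: 6222, 5331, 53211, 444, 4422, 43311, 43221, 42222, 3333.
- $\langle44\rangle$, of dimension 13860: 82222, 73321, 6442, 64321, 64222, 63331, 55411, 5533, 54421, 54331, 54322, 53332, 4444, 44422.

Finally, (2) shows that $\langle2^a\rangle$ has highest weight vectors of the following weights.

| $a$ | weights |
|---|---|
| 1 | 211 |
| 2 | 3311, 32111, 2222 |
| 3 | 33222, 43221, 44211 |
| 4 | 44422, 53332, 55321 |
| 5 | 64433, 65432 |

Their 27 products of total degree 5 have distinct weights. The corresponding dimensions sum to $429429=\dim\langle2^5\rangle$. So $\langle2^5\rangle$ is good, and $\langle2^4\rangle$ is good by Lemma 2(a). This proves the theorem. ∎
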